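\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbf{N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[A lattice rule for character deflations]{Character deflations and a
Littlewood--Richardson rule for ribbon tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evseev, Paget and Wildon gave combinatorial rules for the deflation of a skew
character of $S_{mn}$ to $S_n$ with respect to the trivial character of $S_m$
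and, on $n$-cycles, with respect to a hook character. We prove a rule that holds
for every skew character of $S_m$ and every element of $S_n$. It counts ribbon
tableaux whose reading word is latticed, and is free of cancellation on
$n$-cycles. For hooks it selects the same tableaux as the earlier rule, and for
$n=2$ it selects the Yamanouchi domino tableaux of Carr\'e and Leclerc. This
solves a problem of Wildon. As a corollary we prove his conjecture on row-number
tableaux. Our reading order depends on the tableau. We show that a fixed reading
order extending the hook rule exists if and only if $n\le 2$, and that when
$n\ge 16$ no condition on pairs of consecutive labels can replace ours.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Murnaghan--Nakayama rule evaluates a character of a symmetric group by
counting border strips with signs. The Littlewood--Richardson rule decomposes a
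skew character by counting tableaux with a lattice condition. Both are statements
about the deflation maps of Evseev, Paget and Wildon \cite{EPW}, which send
characters of $S_{mn}$ to characters of $S_n$ and depend on a character $\theta$
of $S_m$: the first rule is the case $m=1$ and the second is the case $n=1$.

The main theorems of \cite{EPW} describe deflations by border strips when
$\theta$ is trivial \cite[Theorem 1.5]{EPW} and, on an $n$-cycle, when $\theta$
is labelled by a hook \cite[Theorem 6.3]{EPW}. For $n=2$ and any irreducible
$\theta$ there is the domino rule of Carr\'e and Leclerc \cite{CL}. In general
the value on an $n$-cycle is known to be, up to sign, a Littlewood--Richardson
coefficient of the $n$-quotient (see \cite[Proposition 4.1]{EPW} and
\cite[Theorem 1.1]{Wildon}). However, the resulting lattice condition is imposed
on the components of the quotient one after another, and it recovers neither the
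hook rule nor the domino rule. Wildon \cite[Problem 6.6]{Wildon} asked for a
common generalization of these two rules, given by a \emph{global} lattice
condition, that is, one stated directly on ribbon tableaux.

Theorem~\ref{thm:main} gives such a rule. It contains both theorems of
\cite{EPW}, and has no restriction on the irreducible character $\theta$ or on
the element of $S_n$. Theorem~\ref{thm:local} shows that the simpler kind of
solution suggested by the known cases does not exist.

\subsection{Latticed ribbon tableaux}
Let $B=S_m\times\cdots\times S_m$ be the base group of $S_m\wr S_n\le S_{mn}$.
If $V$ affords the character $\theta$ of $S_m$, let
$\widetilde{\theta^{\times n}}$ be the character of $S_m\wr S_n$ on
$V^{\otimes n}$. The \emph{deflation} of a character $\chi$ of $S_{mn}$ with
respect to $\theta$ is the character of $S_n$ given by
\begin{equation}\label{eq:def}
(\Defres^\theta_{S_n}\chi)(g)=\frac1{|B|}\sum_{k\in B}\chi(k\,;g)\,
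\widetilde{\theta^{\times n}}(k\,;g).
\end{equation}
For irreducible $\theta$ this agrees with the original definition, by
\cite[Proposition~2.2]{EPW}.

The box $(i,j)$ of a Young diagram lies in row $i$ and column $j$, and has
\emph{content} $j-i$. An \emph{$n$-ribbon} is a border strip of length $n$.
The \emph{position} $c(\rho)$ of a ribbon $\rho$ is the content of its
north-eastern box, and its \emph{row number} $N(\rho)$ is the row of this box.
Its \emph{height} is the number of rows it meets, minus one. A \emph{horizontal
strip} of ribbons is a sequence of ribbons, added one at a time to a partition,
whose row numbers weakly decrease. An \emph{$n$-ribbon tableau} $T$ of
\emph{shape} $\lambda/\mu$ and \emph{weight} $\wt(T)=(\eta_1,\ldots,\eta_\ell)$
is a chain of partitions
\[ \mu=\lambda^0\subseteq\lambda^1\subseteq\cdots\subseteq\lambda^\ell=\lambda \]
in which $\lambda^i/\lambda^{i-1}$ is a horizontal strip of $\eta_i$ ribbons of
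length $n$. These ribbons are determined by the chain, and are given the
\emph{label} $i$. We set $\sgn(T)=(-1)^h$, where $h$ is the total height of the
ribbons. The ribbons of $T$ with position $c$ form \emph{diagonal $c$} of $T$.
Their labels are distinct (see \S\ref{sec:quot}).

The next definition is the main new idea.

\begin{definition}\label{def:word}
Let $\kappa=\beta/\alpha$ be a skew-partition and let $T$ be an $n$-ribbon
tableau of any weight. We read the non-empty diagonals of $T$ one at a time,
taking the ribbons in each diagonal in decreasing order of their labels. The
$k$th ribbon with label $i$ to be read is \emph{inner} if
$\alpha_i+k<\beta_{i+1}$. When diagonals $c_1,\ldots,c_{t-1}$ have been read, the
next diagonal $c_t$ is chosen as follows.
\begin{enumerate}
\item[(a)] If $t\ge3$, diagonal $c_{t-2}$ contains an inner ribbon, and diagonal
$c_{t-2}-n$ is non-empty and unread, then $c_t=c_{t-2}-n$.
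\item[(b)] Otherwise $c_t$ is the greatest non-empty unread diagonal.
\end{enumerate}
The labels, in the order read, form the \emph{$\kappa$-word} of $T$.
\end{definition}

Informally, we match the $k$th label $i$ with the box $(i,\alpha_i+k)$, and a
ribbon is inner when its box lies in $\beta$ but not on the rim of $\beta$.
Reading proceeds from north-east to south-west, except that the diagonal just
beyond the tail of an inner ribbon must be visited within two steps. The
definition does not mention residues modulo $n$ or the $n$-quotient, and the word
is unchanged when $T$ is translated in the plane.

\begin{definition}\label{def:latticed}
The ribbon tableau $T$ is \emph{$\kappa$-latticed} if $\wt(T)=\beta-\alpha$ and
$\alpha+\wt(u)$ is a partition for every initial segment $u$ of its
$\kappa$-word. Here $\wt(u)_i$ is the number of letters $i$ in $u$.

Given a composition $\gamma=(\gamma_1,\ldots,\gamma_d)$, let
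\[ a^\kappa_{\lambda/\mu,\gamma}=\sum \sgn(T_1)\cdots\sgn(T_d), \]
where the sum is over all chains
$\mu=\tau^0\subseteq\cdots\subseteq\tau^d=\lambda$ and all choices of a
$\kappa$-latticed $\gamma_j$-ribbon tableau $T_j$ of shape $\tau^j/\tau^{j-1}$
for each $j$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $m$, $n\in\N$, let $\kappa$ be a skew-partition of $m$ and let $\lambda/\mu$
be a skew-partition of $mn$. If $\theta=\chi^\kappa$ and $g\in S_n$ has cycle
type $\gamma$ then
\[ (\Defres^{\theta}_{S_n}\chi^{\lambda/\mu})(g)=a^\kappa_{\lambda/\mu,\gamma}. \]
If the cycles of $g$ have equal length then all summands of
$a^\kappa_{\lambda/\mu,\gamma}$ have the same sign. In particular, the value on
an $n$-cycle is, up to this sign, the number of $\kappa$-latticed $n$-ribbon
tableaux of shape $\lambda/\mu$.
\end{theorem}

\begin{example}
In the $3$-ribbon tableaux below, the entry $i_c$ marks a box of the ribbon with
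label $i$ and position $c$.
\[
\begin{matrix}1_0&1_3&1_3&1_3\\ 1_0&2_1&2_1&2_2\\ 1_0&2_1&2_2&2_2\end{matrix}
\qquad\qquad
\begin{matrix}1_1&1_1&1_2&1_5&1_5&1_5\\ 1_1&1_2&1_2&2_3&2_3&2_4\\
2_0&2_0&2_0&2_3&2_4&2_4\end{matrix}
\]
For the first take $\kappa=(2,2)$. The ribbon with position $3$ is inner, so the
diagonals are read in the order $3,2,0,1$, and the word is $1212$. For the second
take $\kappa=(3,3)$. The order is $5,4,2,3,1,0$ and the word is $121212$. Each is
the only $\kappa$-latticed tableau of its shape, and each has sign $+1$. So the
corresponding deflations of $\chi^{(4,4,4)}$ and $\chi^{(6,6,6)}$ take the value
$1$ on a $3$-cycle.
\end{example}

\subsection{Some special cases}
Every ribbon tableau of weight $(m)$ is $(m)$-latticed. Thus
$a^{(m)}_{\lambda/\mu,\gamma}$ is the signed count of $m$-border-strip tableaux
in \cite[Definition~1.4]{EPW}, and the case $\kappa=(m)$ of
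Theorem~\ref{thm:main} is \cite[Theorem~1.5]{EPW}. The cases $m=1$ and $n=1$ are
the Murnaghan--Nakayama rule and a form of the full Littlewood--Richardson rule.

To describe the remaining cases, call a word \emph{latticed} if the weight of
each of its initial segments is a partition. We associate three further words
to a ribbon tableau.
\begin{itemize}
\item The \emph{diagonal word} lists the ribbons by decreasing position, with
ties broken by decreasing label.
\item The \emph{row-number word} lists them by increasing row number, with ties
broken by decreasing label.
\item The \emph{column word} lists them by decreasing leftmost column, with ties
broken from top to bottom.
\end{itemize}
The last two are the reverses of the words used in \cite[\S6]{Wildon}. The
\emph{hook rule} \cite[Theorem~6.3]{EPW}, as restated in
\cite[Corollary~6.4]{Wildon}, counts the tableaux of weight $(a,1^b)$ with
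latticed row-number word. The rule of \cite{CL}, as restated in
\cite[Theorem~6.2]{Wildon}, counts the $2$-ribbon tableaux with latticed column
word. Our rule agrees with both at the level of tableaux.

\begin{proposition}\label{prop:special}
Let $T$ be an $n$-ribbon tableau whose weight is a partition $\beta$.
\begin{enumerate}
\item[(i)] If $\beta$ is a hook then $T$ is $\beta$-latticed if and only if its
row-number word is latticed.
\item[(ii)] If $n=2$ then $T$ is $\beta$-latticed if and only if its column word
is latticed.
\end{enumerate}
\end{proposition}

We also obtain the following inequality, which was conjectured in
\cite[\S6]{Wildon}.

\begin{corollary}\label{cor:conj}
Let $(a,b)$ be a partition of $m$ and let $\lambda$ be a partition of $mn$. Then
$|\langle s_\lambda,p_n\circ s_{(a,b)}\rangle|$ is at most the number of
$n$-ribbon tableaux of shape $\lambda$ and weight $(a,b)$ whose row-number word
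is latticed.
\end{corollary}

\subsection{Fixed reading orders}
In each of the three words above, the relative order of two labelled ribbons
depends only on those two ribbons. It is natural to hope for a general rule of
this kind, or at least for one that tests each pair of labels $i$, $i+1$
separately.

\begin{definition}\label{def:local}
Fix $n$. A \emph{local condition} is any set $\mathcal L$ of $n$-ribbon tableaux
$\lambda^0\subseteq\lambda^1\subseteq\lambda^2$. It \emph{accepts} a tableau
$\lambda^0\subseteq\cdots\subseteq\lambda^\ell$ if each subtableau
$\lambda^{i-1}\subseteq\lambda^i\subseteq\lambda^{i+1}$ lies in $\mathcal L$.
It is \emph{correct} if
\begin{enumerate}
\item for all $m$, all partitions $\beta$ of $m$ and all skew-partitions
$\lambda/\mu$ of $mn$, it accepts exactly
$|(\Defres^{\chi^\beta}_{S_n}\chi^{\lambda/\mu})(g)|$ tableaux of shape
$\lambda/\mu$ and weight $\beta$, where $g$ is an $n$-cycle;
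\item the accepted tableaux of hook weight are those of the hook rule.
\end{enumerate}
We say that $\mathcal L$ comes from a \emph{fixed reading order} if there is a
relation $\prec$ on $n$-ribbons, regarded as sets of boxes, with the following
property. The ribbons of any two-label tableau can be listed so that a ribbon
$\rho$ labelled $1$ precedes a ribbon $\sigma$ labelled $2$ exactly when
$\rho\prec\sigma$, and the tableau lies in $\mathcal L$ exactly when the
resulting word is latticed.
\end{definition}

\begin{theorem}\label{thm:local}
Let $n\in\N$.
\begin{enumerate}
\item[(i)] There is a correct local condition coming from a fixed reading order
if and only if $n\le2$.
\item[(ii)] If $n\ge16$ then there is no correct local condition.
\end{enumerate}
\end{theorem}

We do not know whether (ii) holds for $3\le n\le15$. Nor does the theorem
exclude a reading order that depends on the whole tiling but not on the labels.

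\subsection{Outline of the paper}
In \S\ref{sec:quot} we collect the known results on quotients that we need.
Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, by applying a
Bender--Knuth involution \cite{BK} to the unread part of a tableau. This method
is taken from Stembridge's proof \cite{Stembridge} of the Littlewood--Richardson
rule. Lam \cite[\S4]{LamTwo} carried it out for the diagonal word of a domino
tableau, and noted that for $n>2$ the involution does not preserve
semistandardness. Clause~(a) of Definition~\ref{def:word} removes this obstacle.

Proposition~\ref{prop:special} is proved in \S\ref{sec:special},
Corollary~\ref{cor:conj} in \S\ref{sec:conj} and Theorem~\ref{thm:local} in
\S\ref{sec:local}. In \S\ref{sec:sym} we state the rule for symmetric functions
and compare it with other work.

\section{Ribbon tableaux and quotients}\label{sec:quot}

We use the notation of \cite[Chapter 7]{Stanley} for symmetric functions, and
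write $\circ$ for plethysm.

\subsection{The abacus}
We represent a partition $\nu$ by placing beads at the integers in
$X(\nu)=\{\nu_i-i:i\in\N\}$. Adding an $n$-ribbon with position $c$ to $\nu$
corresponds to moving a bead from $c-n$ into a gap at $c$ (see
\cite[\S2.7]{JK}). The ribbon has one box of each content $d$ with $c-n<d\le c$,
and this box lies in row
\begin{equation}\label{eq:row}
1+\bigl|\{x\in X(\nu):x\ge d\}\bigr|.
\end{equation}

\begin{lemma}\label{lemma:succ}
Suppose that $n$-ribbons $\rho$ and $\sigma$ are added to a partition, in this
order. Then $c(\sigma)\ne c(\rho)$, and $c(\sigma)<c(\rho)$ if and only if
$N(\sigma)>N(\rho)$.
\end{lemma}

\begin{proof}
After $\rho$ is added there is a bead at $c(\rho)$, and there are exactly
$N(\rho)$ beads at or beyond $c(\rho)$. Now apply \eqref{eq:row} to $\sigma$,
with $d=c(\sigma)$.
\end{proof}

Thus the horizontal strips are the sequences of ribbons with strictly increasing
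positions.

\subsection{Quotients}
A skew-partition $\lambda/\mu$ is \emph{$n$-decomposable} if $\lambda$ can be
obtained by adding $n$-ribbons to $\mu$. In this case all ways of doing so have
the same sign $\epsilon_n(\lambda/\mu)$, by \cite[\S3]{EPW}. For $0\le e<n$
there are a unique partition $\lambda^{(e)}$ and a unique integer $z_e$ such that
\[ \{q: nq+e\in X(\lambda)\}=X(\lambda^{(e)})+z_e. \]
If $\lambda/\mu$ is $n$-decomposable then $\mu$ gives the same integers $z_e$,
and $\mu^{(e)}\subseteq\lambda^{(e)}$. The \emph{quotient} of $\lambda/\mu$ is
then the disjoint union $Q$ of the diagrams $\lambda^{(e)}/\mu^{(e)}$. We set
$s_Q=\prod_e s_{\lambda^{(e)}/\mu^{(e)}}$. We call the boxes of $Q$
\emph{cells}, and give the cell $(i,j)$ of $\lambda^{(e)}/\mu^{(e)}$ the
\emph{position} $n(j-i+z_e)+e$. Adding a ribbon to a partition adds a cell with
the same position to its quotient.

The next result goes back to Stanton and White \cite{SW}. It follows by applying
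\cite[Lemma~4.2]{EPW} to each label; see also \cite[\S4]{Wildon}.

\begin{proposition}\label{prop:SW}
Let $\lambda/\mu$ be $n$-decomposable, with quotient $Q$. Writing the label of
each ribbon in the corresponding cell defines a bijection from the $n$-ribbon
tableaux of shape $\lambda/\mu$ to the semistandard fillings of $Q$.
\end{proposition}

We identify tableaux with fillings in this way. The cells with a given position
form one diagonal of one component of $Q$, so their labels increase strictly
from north-west to south-east. If a cell has position $c$ then its left and lower
neighbours have position $c-n$, and its right and upper neighbours have position
$c+n$. Here and below, `neighbour' means a neighbouring cell of $Q$.

We need Farahat's theorem \cite{Farahat} in the following form. When $f$ is a
product of power sums it is \cite[Theorem~3.3]{EPW}, and the general case follows
by linearity.

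\begin{theorem}[Farahat]\label{thm:Farahat}
Let $\lambda/\mu$ be a skew-partition of $mn$ and let $f$ be a homogeneous
symmetric function of degree $m$. If $\lambda/\mu$ is $n$-decomposable, with
quotient $Q$, then
\[ \langle s_{\lambda/\mu},p_n\circ f\rangle=
\epsilon_n(\lambda/\mu)\langle s_Q,f\rangle. \]
Otherwise the left-hand side is zero.
\end{theorem}

\subsection{Deflation and plethysm}
For irreducible $\theta$ the next formula appears in \cite[\S7]{EPW}.

\begin{lemma}\label{lemma:pleth}
With the notation of Theorem~\ref{thm:main},
\[ (\Defres^\theta_{S_n}\chi^{\lambda/\mu})(g)=
\Bigl\langle s_{\lambda/\mu},\prod_{j=1}^d (p_{\gamma_j}\circ s_\kappa)\Bigr\rangle. \]
\end{lemma}

\begin{proof}
As $k$ runs over $B$, the tuple $(x_1,\ldots,x_d)$ of cycle products of
$(k\,;g)$ takes each value in $S_m^d$ equally often. By \cite[4.3.9]{JK} we have
$\widetilde{\theta^{\times n}}(k\,;g)=\prod_j\theta(x_j)$. The cycles of
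$(k\,;g)$ correspond to the cycles of the $x_j$, an $r$-cycle of $x_j$ giving a
$\gamma_jr$-cycle (see \cite[Lemma~2.5]{EPW}). So if $\pi(x)$ denotes the cycle
type of $x$ then
$\chi^{\lambda/\mu}(k\,;g)=\langle s_{\lambda/\mu},
\prod_j (p_{\gamma_j}\circ p_{\pi(x_j)})\rangle$.
Substitute in \eqref{eq:def} and use
$s_\kappa=\frac1{m!}\sum_{x\in S_m}\theta(x)p_{\pi(x)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The substance of the theorem lies in the following proposition.

\begin{proposition}\label{prop:count}
Let $\lambda/\mu$ be an $n$-decomposable skew-partition of $mn$ with quotient
$Q$, and let $\kappa=\beta/\alpha$ be a skew-partition of $m$. The number of
$\kappa$-latticed $n$-ribbon tableaux of shape $\lambda/\mu$ is
$\langle s_Q,s_\kappa\rangle$.
\end{proposition}

\subsection{A signed set}
Let $\beta$ have $\ell$ parts and put $\delta=(\ell-1,\ldots,1,0)$. Let
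$\mathcal T$ be the set of semistandard fillings $T$ of $Q$, with labels at most
$\ell$, such that
\begin{equation}\label{eq:w}
\alpha+\wt(T)+\delta=w(\beta+\delta)
\end{equation}
for some $w\in S_\ell$. The entries of $\beta+\delta$ are distinct, so $w$ is
determined by $T$; we denote it by $w_T$. The number of semistandard fillings of
weight $\eta$ is $\langle s_Q,h_\eta\rangle$. Hence the Jacobi--Trudi identity
gives
\begin{equation}\label{eq:JT}
\langle s_Q,s_\kappa\rangle=\sum_{T\in\mathcal T}\sgn(w_T).
\end{equation}

Say that $T\in\mathcal T$ \emph{fails} if $\alpha+\wt(u)$ is not a partition for
some initial segment $u$ of its $\kappa$-word. If $T$ does not fail then the
left-hand side of \eqref{eq:w} is strictly decreasing, so $w_T=1$ and $T$ is
$\kappa$-latticed. Conversely, every $\kappa$-latticed tableau lies in
$\mathcal T$ and does not fail. It therefore suffices to construct a
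sign-reversing involution on the tableaux that fail.

\subsection{The first failure}
Fix a tableau $T$ that fails, and let $c_1,c_2,\ldots$ be as in
Definition~\ref{def:word}. Let $u$ be the shortest initial segment of the
$\kappa$-word such that $\nu=\alpha+\wt(u)$ is not a partition. The last letter
of $u$ is $i+1$ for some $i\ge1$, and
\begin{equation}\label{eq:nu}
\nu_1\ge\cdots\ge\nu_i,\qquad \nu_{i+1}=\nu_i+1.
\end{equation}
Let $x$ be the cell giving this letter, and suppose that it lies in diagonal
$c_t$. Call the cells contributing to $u$, including $x$, \emph{read}, and the
other cells \emph{unread}.

\begin{lemma}\label{lemma:closed}
The right and upper neighbours of a read cell are read.
\end{lemma}

\begin{proof}
Under either clause of Definition~\ref{def:word}, diagonal $c$ is chosen only
when diagonal $c+n$ is empty or has already been read.
\end{proof}

\begin{lemma}\label{lemma:inner}
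Every read cell labelled $i$ is inner.
\end{lemma}

\begin{proof}
By \eqref{eq:nu}, each of the first $i+1$ entries of $\nu+\delta$ is at least
$\nu_{i+1}+\delta_{i+1}$. The same is therefore true of $\alpha+\wt(T)+\delta$.
By \eqref{eq:w}, the $(i+1)$th largest entry of this vector is
$\beta_{i+1}+\delta_{i+1}$. Hence $\beta_{i+1}\ge\nu_{i+1}>\nu_i$. If the $k$th
label $i$ occurs in $u$ then $\alpha_i+k\le\nu_i<\beta_{i+1}$, as required.
\end{proof}

\begin{lemma}\label{lemma:key}
Let $y$ be a read cell labelled $i$. Then either $y$ lies immediately above $x$,
or all neighbours of $y$ are read.
\end{lemma}

\begin{proof}
Let $y$ lie in diagonal $c_s$. Labels in a diagonal are read in decreasing order,
so $s<t$.

Suppose that $s=t-1$. Let $u'$ be the part of $u$ before $y$. Then
$\nu'=\alpha+\wt(u')$ is a partition. Between $y$ and $x$ we read only labels
less than $i$, in diagonal $c_{t-1}$, and labels greater than $i+1$, in diagonal
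$c_t$. Hence $\nu_i-\nu_{i+1}=\nu'_i-\nu'_{i+1}\ge0$, contrary to \eqref{eq:nu}.

Therefore $s\le t-2$. By Lemma~\ref{lemma:inner} and clause~(a) of
Definition~\ref{def:word}, diagonal $c_s-n$ is empty or is one of
$c_1,\ldots,c_{s+2}$. If $c_s-n\ne c_t$, it follows that all cells in this
diagonal are read. Together with Lemma~\ref{lemma:closed}, this shows that all
neighbours of $y$ are read.

Suppose finally that $c_s-n=c_t$. Then $x$ and $y$ lie in the same skew diagram
$\lambda^{(e)}/\mu^{(e)}$, with $y=(a,b)$ and $x=(a+k+1,b+k)$ for some integer
$k$. If $k<0$ then $x$ is weakly north-west of $y$, so its label is at most $i$.
If $k>0$ then $x$ is south-east of $y$ and at least two rows lower, so its label
is at least $i+2$. Since $x$ has label $i+1$, we have $k=0$.
\end{proof}

\subsection{The involution}
A \emph{pair} consists of a cell labelled $i$ and a cell labelled $i+1$
immediately below it. A cell labelled $i$ or $i+1$ that is in no pair is
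\emph{free}. We use the following standard facts (see \cite{BK} or the proof of
\cite[Theorem~7.10.2]{Stanley}). The free cells in each row form a segment of
consecutive cells. Any weakly increasing refilling of these segments with $i$ and
$i+1$ gives a semistandard filling with the same pairs and the same free cells.

By Lemma~\ref{lemma:closed}, the unread cells in a segment of free cells lie at
its left end. Let their labels be $i^a(i+1)^b$. Define $T^\star$ by replacing
these labels with $i^b(i+1)^a$, in every segment.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We first check that $T^\star$ is semistandard. Only a segment with both read and
unread cells needs attention. Its leftmost read cell $y$ has an unread neighbour.
If $y$ had label $i$ then, by Lemma~\ref{lemma:key}, it would form a pair with
$x$, although it is free. So all read cells in the segment have label $i+1$, and
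the new labels in the segment are weakly increasing.

Next, the two cells of a pair are both read or both unread. Indeed, if the lower
cell is read then so is the upper cell, by Lemma~\ref{lemma:closed}, and the
converse follows from Lemma~\ref{lemma:key}. Hence the passage from $T$ to
$T^\star$ exchanges the numbers of unread labels $i$ and $i+1$. By \eqref{eq:nu},
entries $i$ and $i+1$ of $\nu+\delta$ are equal. So
$\alpha+\wt(T^\star)+\delta$ is obtained from $\alpha+\wt(T)+\delta$ by swapping
entries $i$ and $i+1$. Thus $T^\star\in\mathcal T$ and
$\sgn(w_{T^\star})=-\sgn(w_T)$.

Finally, the cells in a diagonal are always read from south-east to north-west,
and the choice of each diagonal depends only on $Q$, on $\kappa$ and on the
labels read earlier. Since $T$ and $T^\star$ agree on the read cells, their
readings agree up to and including $x$. So $T^\star$ fails, with the same $i$ and
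the same read cells, and $(T^\star)^\star=T$. The tableaux that fail therefore
cancel in \eqref{eq:JT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:count} and Theorem~\ref{thm:Farahat}, for each $r\in\N$
and each partition $\tau$ we have
\begin{equation}\label{eq:Pieri}
s_\tau\,(p_r\circ s_\kappa)=\sum_{\pi}\sum_T\sgn(T)\,s_\pi,
\end{equation}
where $T$ runs over the $\kappa$-latticed $r$-ribbon tableaux of shape
$\pi/\tau$. Applying this with $r=\gamma_1,\ldots,\gamma_d$ in turn shows that
the coefficient of $s_\lambda$ in $s_\mu\prod_j(p_{\gamma_j}\circ s_\kappa)$ is
$a^\kappa_{\lambda/\mu,\gamma}$. The formula now follows from
Lemma~\ref{lemma:pleth}. If every $\gamma_j$ equals $r$ then every summand has
sign $\epsilon_r(\lambda/\mu)$.
\end{proof}

\section{Hooks and dominoes}\label{sec:special}

\begin{lemma}\label{lemma:plain}
Let $T$ be an $n$-ribbon tableau of weight $\beta-\alpha$. If $n\le2$, or if
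$\kappa=\beta/\alpha$ contains no $2\times2$ square, then the $\kappa$-word of
$T$ is its diagonal word.
\end{lemma}

\begin{proof}
If the $k$th ribbon labelled $i$ is inner then $(i,\alpha_i+k)$ is the
north-western box of a $2\times2$ square in $\kappa$. So in the second case
clause~(a) never applies. Now let $n\le2$, and suppose inductively that
$c_1>\cdots>c_{t-1}$ are the greatest non-empty diagonals. If clause~(a) applies
then $c_{t-2}-n<c_{t-1}<c_{t-2}$. Hence $c_t=c_{t-1}-1$, which is the greatest
unread diagonal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}\emph{(i)}]
Let $\beta=(a,1^b)$. Let $\rho_1$ be the last ribbon added in the strip labelled
$1$, and for $2\le i\le b+1$ let $\rho_i$ be the ribbon labelled $i$. Among the
ribbons labelled $1$, the ribbon $\rho_1$ has the greatest position and the least
row number. By Lemma~\ref{lemma:plain}, $T$ is $\beta$-latticed if and only if
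\begin{equation}\label{eq:hook}
c(\rho_1)>c(\rho_2)>\cdots>c(\rho_{b+1}).
\end{equation}
Its row-number word is latticed if and only if
$N(\rho_1)<\cdots<N(\rho_{b+1})$. These conditions are equivalent by
Lemma~\ref{lemma:succ}.
\end{proof}

For part (ii) we must compare the diagonal and column words of a domino tableau.
Their equivalence is remarked on in \cite[\S4]{LamTwo}; we supply a proof.

\begin{proof}[Proof of Proposition~\ref{prop:special}\emph{(ii)}]
Fix $i$ and consider the skew diagram formed by the dominoes labelled $i$ and
$i+1$. In a horizontal strip, each domino lies entirely to the right of the
previous one. So a column meets at most one domino with each label, and the
dominoes labelled $i$ lie at the tops of their columns.

Let $\rho_1,\rho_2,\ldots$ and $\sigma_1,\sigma_2,\ldots$ be the dominoes
labelled $i$ and $i+1$, listed from right to left. Since
$\beta_i\ge\beta_{i+1}$, the domino $\rho_k$ exists whenever $\sigma_k$ does.
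Let $l(\rho)$ be the leftmost column of $\rho$. By Lemma~\ref{lemma:plain} it
suffices to prove that
\[ l(\rho_k)\ge l(\sigma_k)\text{ for all $k$}\iff
c(\rho_k)>c(\sigma_k)\text{ for all $k$}. \]

If $l(\rho_k)\ge l(\sigma_k)$ then the north-western box of $\rho_k$ is weakly
north-east of that of $\sigma_k$. So $c(\rho_k)>c(\sigma_k)$, unless these boxes
are adjacent, $\rho_k$ is vertical and $\sigma_k$ is horizontal. In that case the
dominoes would overlap.

Conversely, suppose that $l(\rho_k)<l(\sigma_k)=j$, with $k$ least. Then
$\rho_1,\ldots,\rho_{k-1}$ lie to the right of column $j$. If $\rho_k$ does not
meet column $j$, then $\sigma_k$ is at the top of this column, and
$c(\rho_k)<c(\sigma_k)$. Otherwise $\rho_k=\{(a,j-1),(a,j)\}$ for some $a$, and
the north-western box of $\sigma_k$ is $(a+1,j)$. If $\sigma_k$ is horizontal
then $c(\sigma_k)=c(\rho_k)$. If it is vertical then the boxes $(a+1,j-1)$ and
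$(a+2,j-1)$ have label $i+1$, and so form $\sigma_{k+1}$. The north-eastern box
of $\rho_{k+1}$ is weakly south-west of $(a,j-2)$, and hence
$c(\rho_{k+1})\le j-a-2=c(\sigma_{k+1})$. In each case the condition on the
right fails.
\end{proof}

\section{An application to Wildon's conjecture}\label{sec:conj}

The conjectured inequality comes from an inclusion of sets of tableaux.

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By \eqref{eq:Pieri} it is enough to show that every $(a,b)$-latticed tableau
$\emptyset\subseteq\tau\subseteq\lambda$ has a latticed row-number word. The
ribbon containing $(1,\lambda_1)$ is the only ribbon in the greatest diagonal.
It is read first, so it has label $1$. Therefore $\tau_1=\lambda_1$, and every
ribbon labelled $2$ has row number at least $2$. The first ribbon in the
horizontal strip $\tau/\emptyset$ has row number $1$, and so all ribbons in this
strip have row number $1$. The row-number word is therefore $1^a2^b$, which is
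latticed.
\end{proof}

\section{Local conditions}\label{sec:local}

In this section we specify shapes by listing the positions of their cells.
A \emph{row} $\{c,c-n,\ldots,c-(k-1)n\}$ is added by moving a bead from $c-kn$ to
$c$ through gaps, in steps of $n$. In a tableau, the labels of its cells weakly
increase with position. Any finite pattern of beads and gaps occurs in a
translate of some set $X(\mu)$. Only differences of positions matter in our
arguments, so we suppress this translation.

\subsection{Two examples}
The first example shows that, when $\kappa$ is a partition, the diagonal word
gives a valid rule only in the cases covered by Lemma~\ref{lemma:plain}.

\begin{example}
Let $n\ge3$ and let $\beta$ be a partition of $m$ that is not a hook. Take the
row $\{n,0\}$, single cells at $n-1$ and $n-2$, and $m-4$ single cells at widely
separated, large negative positions. Then
\[ s_Q=h_2h_1^{m-2}=\bigl(s_{(4)}+2s_{(3,1)}+s_{(2,2)}+s_{(2,1,1)}\bigr)h_1^{m-4}. \]
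The latticed diagonal words are the latticed words beginning $1111$, $1121$,
$1211$ or $1231$. So the number of weight $\beta$ falls short of
$\langle s_Q,s_\beta\rangle$ by the number of standard tableaux of shape
$\beta/(2,2)$, which is positive.
\end{example}

Repeated use of clause~(a) can take the reading far from the diagonal order. The
second example shows that this is true of every rule based on latticed words.

\begin{example}
Let $n=3$, $\lambda=(6k,6k,6k)$, $\mu=\emptyset$ and $\beta=(3k,3k)$. The
quotient consists of three interleaved rows of length $2k$, and
$\langle h_{2k}^3,s_\beta\rangle=1$. In a tableau of weight $\beta$, let the rows
contain $b_1$, $b_2$ and $b_3$ labels $2$. Among the $3k$ cells of greatest
position, $\sum_j\min(b_j,k)\ge2k$ have label $2$, so at most $k$ have label $1$.
In any latticed reading, the last of these labels $2$ must be preceded by at
least $k$ of the other $3k$ cells. So some ribbon is read before one whose
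position is greater by at least $k$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:local}(i)}
If $n\le2$ then the diagonal word gives a correct condition, by
Theorem~\ref{thm:main}, Lemma~\ref{lemma:plain} and
Proposition~\ref{prop:special}(i).

For the rest of this section, let $n\ge3$ and suppose that $\mathcal L$ is a
correct local condition. By Lemma~\ref{lemma:pleth} and
Theorem~\ref{thm:Farahat}, it accepts exactly $\langle s_Q,s_\beta\rangle$
tableaux of weight $\beta$ on a shape with quotient $Q$. By \eqref{eq:hook} it
has the following property.
\begin{enumerate}
\item[(H)] A tableau of weight $(a,1)$ is accepted if and only if some cell
labelled $1$ has greater position than the cell labelled $2$.
\end{enumerate}

Choose $\mu$ so that the following four rows can be added independently:
\begin{align*}
Z&=\{7n,6n,5n\}, & A&=\{3n,2n,n,0\},\\
C&=\{3n-1,2n-1,n-1\}, & D&=\{3n-2,2n-2,n-2\}.
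\end{align*}
Let $\lambda$ be obtained by adding all these cells except $3n-1$. For
$v\in\{n-1,n-2\}$, let $T_v$ be the tableau of shape $\lambda/\mu$ and weight
$(4,4,4)$ with label $1$ on $Z\cup\{v\}$, label $2$ on $A$, and label $3$
elsewhere. Since
\[ \langle h_4h_3h_3h_2,s_{(4,4,4)}\rangle=1, \]
the two tableaux $T_v$ are not both accepted.

\begin{lemma}\label{lemma:23}
The subtableau of $T_v$ formed by the labels $2$ and $3$ lies in $\mathcal L$.
\end{lemma}

\begin{proof}
The shape of this subtableau consists of $A$ and two rows of total length $4$.
Since $\langle h_4h_ph_{4-p},s_{(4,4)}\rangle=1$, it has a unique accepted
tableau $U$ of weight $(4,4)$. If the cell $3n$ has label $1$ in $U$, then so do
all cells of $A$, and $U$ is the required subtableau.

Suppose instead that $3n$ has label $2$. Enlarge the shape by the cell $3n-1$.
The new shape has rows of lengths $4$, $3$ and $2$, and
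$\langle h_4h_3h_2,s_{(4,4,1)}\rangle=1$. We obtain a contradiction by finding
two accepted tableaux of weight $(4,4,1)$. The first is $U$ together with label
$3$ on $3n-1$, which is accepted by (H). For the second, put label $3$ on $3n-2$.
The remaining cells again form $A$ and two rows of total length $4$; fill them
with their accepted tableau of weight $(4,4)$. One of the cells $3n$ and $3n-1$
receives label $2$, since otherwise all four labels $2$ would lie in
$D\setminus\{3n-2\}$. So this tableau is also accepted, by (H).
\end{proof}

Now suppose that $\mathcal L$ comes from a fixed reading order $\prec$. If
ribbons $\rho$ and $\sigma$ can be added in this order to some partition, and
$c(\rho)>c(\sigma)$, then (H) with $a=1$ shows that $\rho\prec\sigma$.

Consider the ribbons labelled $1$ and $2$ in $T_v$. The bead moves for $Z$ take
place in the interval $[4n,7n]$, and those for $v$ and $A$ take place in
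$[-n,3n]$. By \eqref{eq:row}, these two sequences of moves may be interleaved in
any way without changing the ribbons added. Hence $\rho\prec\sigma$ for each
ribbon $\rho$ from $Z$ and each ribbon $\sigma$ from $A$. Moreover the ribbons
with positions $v$ and $0$ can be added consecutively, and $v\ge n-2>0$, so the
first precedes the second.

We may therefore match the four labels $2$ with distinct labels $1$ that precede
them. So the subtableau formed by the labels $1$ and $2$ lies in $\mathcal L$.
By Lemma~\ref{lemma:23}, both tableaux $T_v$ are accepted. This contradiction
proves part~(i).

\subsection{Proof of Theorem~\ref{thm:local}(ii)}
We now assume only that $\mathcal L$ is correct. Call a set $F$ of integers
\emph{independent over} a partition $\nu$ if its elements are pairwise
incongruent modulo $n$, and each is the position of an $n$-ribbon that can be
added to $\nu$. For $S\subseteq F$, let $\nu+S$ be the partition obtained by
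making the corresponding bead moves. Then $F\setminus S$ is independent over
$\nu+S$.

The cells of $(\nu+S)/\nu$ may be labelled arbitrarily. We record a tableau of
this shape by its diagonal word, and speak of a word \emph{on $S$ over $\nu$}.
The number of accepted words of weight $\beta$ is $\chi^\beta(1)$. This is $2$
for $\beta=(2,2)$, and $5$ for both $\beta=(2,2,1)$ and $\beta=(2,2,2)$.

\begin{lemma}\label{lemma:four}
Let $F$ be independent over $\nu$ and let $S=\{y_1>y_2>y_3>y_4\}\subseteq F$.
\begin{enumerate}
\item[(i)] If $F$ has an element strictly between $y_2$ and $y_3$, then $1122$ is
accepted on $S$ over $\nu$.
\item[(ii)] If $F$ has an element strictly between $y_1$ and $y_2$, then at least
one of $1212$ and $1221$ is accepted on $S$ over $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any five elements of $F$, and let $r_j$ be the number of accepted words of
weight $(2,2,1)$ on them whose $j$th letter is $3$. Then $r_1+\cdots+r_5=5$.
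By (H), $r_j$ is the number of accepted words of weight $(2,2)$ on the other four
elements that have a $2$ among their first $j-1$ letters. So $r_4=r_5=2$. Only
$1122$ has no $2$ among its first two letters, so $r_3\ge1$, with equality
exactly when $1122$ is accepted. It follows that $r_3=1$, which gives (i), and
that $r_2=0$. Thus, under the hypothesis of (ii), both accepted words begin
with~$1$, which gives (ii).
\end{proof}

Call a four-element set \emph{exceptional over $\nu$} if $1212$ is not accepted
on it over $\nu$.

\begin{lemma}\label{lemma:six}
Let $F$ be independent over $\nu$ and let $y_1>y_2>y_3>y_4>z$ be elements of $F$.
Suppose that $F$ has an element strictly between $y_j$ and $y_{j+1}$ for each
$j\in\{1,2,3\}$. Then there are at most two $y\in F$ such that $y<z$ and
$\{y_1,y_2,y_3,y\}$ is exceptional over $\nu$.
\end{lemma}

\begin{proof}
Suppose that there are three. Choose two of them, $y_5>y_6$, so that the sets
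$\{y_1,y_2,y_4,y_5\}$ and $\{y_1,y_2,y_4,y_6\}$ are both exceptional over $\nu$,
or neither is. We shall find six accepted words of weight $(2,2,2)$ on
$Y=\{y_1,\ldots,y_6\}$, which is one too many.

Both parts of Lemma~\ref{lemma:four} apply to every four-element subset $S$ of
$Y$, over $\nu$ and also over $\nu+(Y\setminus S)$. In particular, $1221$ is
accepted on each exceptional subset. Hence the following five words are accepted:
\begin{gather*}
112233,\qquad 122313,\qquad 122331,\\
\text{one of $112323$ and $112332$},\qquad
\text{one of $121233$ and $122133$}.
\end{gather*}

For the sixth, choose $x\in\{y_4,y_5,y_6\}$ as follows. If
$\{y_1,y_2,y_4,y_5\}$ is not exceptional, let $x=y_4$. Otherwise let $x=y_6$ if
$\{y_1,y_2,y_5,y_6\}$ is exceptional, and $x=y_5$ if it is not. In each case, the
tableau over $\nu$ with label $1$ on $\{y_1,x\}$ and label $2$ on $\{y_2,x'\}$ is
accepted for both choices of $x'\in\{y_4,y_5,y_6\}\setminus\{x\}$. By
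Lemma~\ref{lemma:four}(ii), applied to $Y\setminus\{y_1,x\}$ over
$\nu+\{y_1,x\}$, one of these two tableaux remains accepted when the other two
cells are labelled $3$. The resulting word begins $123$, so it is not in the list
above.
\end{proof}

Let $n\ge16$ and put $x_j=-j$ for $1\le j\le16$. Choose $\mu$ to have a gap at
each $x_j$, and beads at each $x_j-n$ and $x_j+n$. Then $\{x_1,\ldots,x_{16}\}$
is independent over $\mu$. Apply Lemma~\ref{lemma:six} twice, with $y_4=x_{10}$
and $z=x_{11}$. Each application excludes at most two of $x_{12},\ldots,x_{16}$,
so there exists $k\in\{12,\ldots,16\}$ such that
\begin{equation}\label{eq:choice}
\begin{split}
&\text{$1212$ is accepted on $\{x_4,x_6,x_8,x_k\}$ over $\mu+\{x_2\}$,}\\
&\text{$1212$ is accepted on $\{x_2,x_6,x_8,x_k\}$ over $\mu+\{x_4\}$.}
\end{split}
\end{equation}

Let $x_0=x_k+n$, so that $x_0>x_1$. Let $\mu^-$ be obtained from $\mu$ by moving
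the bead at $x_0$ back to $x_k$. Then $\{x_0,x_1,\ldots,x_8\}$ is independent
over $\mu^-$, and $\mu^-+\{x_0\}=\mu$. Consider the shape
\[ \bigl(\mu+\{x_2,x_4,x_6,x_8,x_k\}\bigr)\big/\mu^-. \]
Its quotient consists of four single cells and a column in which $x_0$ lies above
$x_k$. Since $\langle e_2h_1^4,s_{(2,2,2)}\rangle=3$, it has exactly three
accepted tableaux of weight $(2,2,2)$.

Any word of this weight on $x_0,x_2,x_4,x_6,x_8,x_k$ that begins with $1$ and
ends with $3$ defines a tableau. Each of its two-label subtableaux is a word on
an independent set, to which both parts of Lemma~\ref{lemma:four} apply, using
the elements $x_1,x_3,x_5,x_7$. By this lemma and \eqref{eq:choice}, the
following four tableaux are accepted:
\begin{gather*}
112233,\qquad 112323,\\
\text{one of $121233$ and $122133$},\qquad
\text{one of $121323$ and $122313$}.
\end{gather*}
This contradiction completes the proof of Theorem~\ref{thm:local}.

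\section{Symmetric functions}\label{sec:sym}

In applying \eqref{eq:Pieri} repeatedly there is no need to use the same
skew-partition each time. For any skew-partitions $\kappa_1,\ldots,\kappa_d$ and
any $\gamma_1,\ldots,\gamma_d\in\N$ we obtain
\[ s_\mu\prod_{j=1}^d(p_{\gamma_j}\circ s_{\kappa_j})
=\sum\sgn(T_1)\cdots\sgn(T_d)\,s_{\tau^d}, \]
where the sum is over all chains $\mu=\tau^0\subseteq\cdots\subseteq\tau^d$ and
all $\kappa_j$-latticed $\gamma_j$-ribbon tableaux $T_j$ of shape
$\tau^j/\tau^{j-1}$. When $d=1$ and $\kappa_1=(m)$, this is the plethystic
Murnaghan--Nakayama rule of D\'esarm\'enien, Leclerc and Thibon
\cite[\S9]{DLT}. For $d=1$ and general $\kappa_1$, it is a global form of the
generalized SXP rule \cite[Theorem~1.1]{Wildon}.

The multiplicities $\langle s_Q,s_\beta\rangle$ have $q$-analogues, defined by
Lascoux, Leclerc and Thibon \cite{LLT} using the spin of a ribbon tableau.
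Positive formulae for these specialize at $q=1$ to further rules for deflations.
Such formulae are given for $n=2$ in \cite{CL,LamTwo}; for $\beta$ a hook or of
the form $(a,2)$ or $(2,2,1^b)$ by Lam \cite{LamOps}; for $n=3$ by Blasiak
\cite{Blasiak}; and for quotients consisting of vertical strips in
\cite{Vertical}. Theorem~\ref{thm:main} holds for all $n$, $\kappa$ and
$\lambda/\mu$, but it concerns the case $q=1$ only: the involution in
\S\ref{sec:proof} need not preserve spin.

\end{document}
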